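\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsbsy,mathrsfs}

\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\f}{\varphi}
\newcommand{\E}{{\mathscr E}}
\newcommand{\h}{{\mathscr H}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\0}{{\boldsymbol 0}}
\newcommand{\m}{{\boldsymbol m}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\ri}{{\rm i}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{Theorem}[section]
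\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Kato--Rosenblum theorem and real spectral shift]
{The Kato--Rosenblum theorem and real spectral shift functions for arbitrary pairs of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kato--Rosenblum theorem holds for every pair of contractions with trace class difference: the wave operators exist and are complete, and so the unitary asymptotes of the two contractions have unitarily equivalent absolutely continuous parts. The last conclusion remains true if one operator is only polynomially bounded and the other is only power bounded. We also find a necessary and sufficient condition for the defect operators of such a pair of contractions to guarantee the existence of a real integrable spectral shift function.
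\end{abstract}

\maketitle

\section{\bf Introduction}

The theory of trace class perturbations rests on two theorems. Let $U_0$ and $U_1$ be unitary operators whose difference belongs to the trace class $\bS_1$. The first theorem goes back to Lifshits \cite{L} and Krein \cite{Kr1}, \cite{Kr2}. It provides a {\it real} function $\bxi$ in $L^1(\T)$ such that $\trace(f(U_1)-f(U_0))=\int_\T f'\bxi\,d\z$ for smooth $f$. The second one is due to Kato \cite{Ka} and Rosenblum \cite{Ro} (see \cite{BK} for the unitary case). It says that $U_1^{-n}U_0^n$ converges strongly on the absolutely continuous subspace of $U_0$, and that the limit establishes a unitary equivalence of the absolutely continuous parts of $U_0$ and $U_1$.

Malamud, Neidhardt and Peller \cite{MNP1}, \cite{MNP2} showed that every pair of contractions $\{T_1,T_0\}$ with $T_1-T_0\in\bS_1$ has a {\it spectral shift function}, i.e., a function $\bxi$ in $L^1(\T)$ such that
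\begin{equation}
\label{tf}
\trace\big(f(T_1)-f(T_0)\big)=\int_\T f'(\z)\bxi(\z)\,d\z
\end{equation}
for all polynomials $f$. The formula then holds for all operator Lipschitz functions analytic in the disk. The function $\bxi$ is determined modulo the Hardy class $H^1$, and it can happen that no choice of $\bxi$ is real, see \cite{MNP1}.

Several conditions are known to ensure that a real choice exists. They involve the defect operators $D_T=(I-T^*T)^{1/2}$ and $D_{T^*}$. Adamyan and Neidhardt \cite{AN} assumed that the squares of defect operators belong to the ideal
$$
\bS_1^0\df\Big\{A\in\bS_1:~\sum s_j(A)\,|\log s_j(A)|<\infty\Big\}.
$$
Chattopadhyay and Sinha \cite{CS} treated the case $\|T_0\|<1$. In the recent papers \cite{MNP3} and \cite{MNP4} the perturbation is weighted by negative powers of the defect operators of $T_0$.

As for the second theorem, scattering theory for a unitary (or self-adjoint) operator and a nonunitary perturbation of it was developed by Davies \cite{Da}, Naboko \cite{Na}, Neidhardt \cite{Ne}, Solomyak \cite{So} and others. Treil and Liaw \cite{TL} proved that the multiplicity of the absolutely continuous spectrum is preserved under contractive trace class perturbations of a unitary operator. A contraction $T$ of this kind satisfies $D_T^2\in\bS_1$. In the setting of \eqref{tf} the defect operators need not even be compact, and we are not aware of an earlier Kato--Rosenblum theorem in that generality.

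In this paper we treat both problems for arbitrary pairs of contractions with trace class difference.

First, we prove that
\begin{equation}
\label{orb}
\lim_{m\to\infty}\;\sup_{n\ge0}\big\|T_1^nT_0^mx-T_0^{m+n}x\big\|=0
\end{equation}
for every vector $x$ orthogonal to the singular unitary part of $T_0$. For unitary operators, this is the Cauchy criterion for the sequence $T_1^{-m}T_0^mx$. In general it gives a complete wave operator, which identifies the absolutely continuous parts of the unitary asymptotes of $T_0$ and $T_1$. In particular, among completely nonunitary contractions, the strong convergence $T^n\to\0$ is preserved by trace class perturbations. No larger symmetrically normed ideal has this property. The invariance of the absolutely continuous part of the asymptote does not depend on dilation theory: we prove it for a polynomially bounded $T_0$ and a power bounded $T_1$.

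Second, put
$$
\ell(v)\df\frac1{\log(e/v)},\quad 0<v\le1,\qquad\ell(0)\df0,
$$
and consider the condition
\begin{equation}
\label{cond}
D_{T_1}^2-D_{T_0}^2=\re\big(\ell(V)Z\big)\quad\mbox{for some }Z\in\bS_1,
\quad\mbox{where}\quad V\df\tfrac12\big(D_{T_0}^2+D_{T_1}^2\big).
\end{equation}
We prove that \eqref{cond} implies the existence of a real spectral shift function. Conversely, if \eqref{cond} fails, then there is a pair with trace class difference and with defect operators $D_{T_0}\oplus\0$ and $D_{T_1}\oplus\0$ that has no real spectral shift function. Thus \eqref{cond} is the exact answer in terms of defect operators. In particular, a logarithmic weight can replace the power weights mentioned above, and the inclusion $T_1-T_0\in\bS_1^0$ is always sufficient.

We prove \eqref{orb} in \S\,\ref{sorb} by adapting an idea of Pearson \cite{Pe}; the additional point is a uniform bound for the energy absorbed along an approximate orbit. Wave operators are constructed in \S\,\ref{swave}. In \S\,\ref{spb} we combine the stationary method of scattering theory (see \cite{Ya}) with a factorization theorem of Maurey. Condition \eqref{cond} is studied in \S\S\,\ref{sconj}--\ref{snec} and in the Appendix. As in \cite{BS} and \cite{MNP1}, the starting point there is differentiation along the segment that joins $T_0$ and $T_1$. The results are collected in \S\,\ref{smain}.

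All Hilbert spaces are separable, $\m$ is normalized Lebesgue measure on $\T$, and $\bS_2$ is the Hilbert--Schmidt class. For an operator $A$, we write $\re A=\frac12(A+A^*)$ and $\im A=\frac1{2\ri}(A-A^*)$. The classical facts on Hardy classes that we use can be found in \cite{Ko}.

\section{\bf Semi-spectral measures and unitary asymptotes}
\label{sprel}

The facts in this section are standard, see \cite{SNF} and \cite{Ke}.

Let $T$ be a contraction on $\h$. Its {\it semi-spectral measure} $\E_T$ is the compression to $\h$ of the spectral measure of its minimal unitary dilation. For a polynomial $h$ and $x\in\h$, passing to the dilation gives
\begin{equation}
\label{dil}
\|\im h(T)\|\le\max_\T|\im h|,\qquad
\|(\re h(T))x\|^2\le\int_\T(\re h)^2\,d(\E_Tx,x).
\end{equation}
There is a reducing decomposition $\h=\h_\ac(T)\oplus\h_{\rm s}(T)$ such that $T|\h_{\rm s}(T)$ is a unitary operator with singular spectral measure, while the minimal unitary dilation of $T|\h_\ac(T)$ has absolutely continuous spectral measure. If $T$ is completely nonunitary, then $\h_\ac(T)=\h$.

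Suppose now that $T$ is only power bounded. Fix a Banach limit ${\rm LIM}$. Then $T$ acts isometrically with respect to the Hilbert seminorm $({\rm LIM}\,\|T^nx\|^2)^{1/2}$. Taking the minimal unitary extension of this isometry, we obtain a unitary operator $U$ on a space $\K$ and a bounded operator $X:\h\to\K$ such that
$$
XT=UX,\qquad\|Xx\|^2={\rm LIM}\,\|T^nx\|^2,\qquad
\bigcup_{n\ge0}U^{-n}X\h\ \mbox{ is dense in }\K.
$$
The operator $U$, or the pair $(X,U)$, is the {\it unitary asymptote} of $T$. It has the following universal property: if $X'$ is bounded, $U'$ is unitary and $X'T=U'X'$, then $X'=SX$ for a unique bounded $S$ with $SU=U'S$. We denote by $\K_\ac$ the absolutely continuous subspace of $U$.

For a contraction, $\|Xx\|=\lim\|T^nx\|$. In this case $X$ maps $\h_{\rm s}(T)$ isometrically onto $\K\ominus\K_\ac$, and the sets $U^{-n}X\h_\ac(T)$, $n\ge0$, span $\K_\ac$. If $T$ is completely nonunitary and $\Theta_T$ is its characteristic function, then the spectral multiplicity of $U$ equals $\rank\big(I-\Theta_T(\z)\Theta_T(\z)^*\big)$ a.e. on $\T$.

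\section{\bf Orbits of contractions under trace class perturbations}
\label{sorb}

\begin{thm}
\label{torb}
Let $T_0$ and $T_1$ be contractions on $\h_0$ and $\h_1$, and let $J:\h_0\to\h_1$ be a bounded operator such that $T_1J-JT_0\in\bS_1$. Then for every $x$ in $\h_\ac(T_0)$,
$$
\lim_{m\to\infty}\;\sup_{n\ge0}\big\|T_1^nJT_0^mx-JT_0^{m+n}x\big\|=0.
$$
\end{thm}

We need a version of a lemma of Rosenblum \cite{Ro}.

\begin{lem}
\label{smooth}
Let $T$ be a contraction on $\h$. The vectors $x$ in $\h_\ac(T)$ such that
$\sum_{k\ge0}|(T^kx,v)|^2\le\const\|v\|^2$, $v\in\h$, are dense in $\h_\ac(T)$.
\end{lem}

\Pf We may assume that $\h_\ac(T)=\h$. Let $\mathcal U$ be the minimal unitary dilation, let $x\in\h$, and let $w$ be the density of $(\E_Tx,x)$. Denote by $u_j$ the outer function with $|u_j|=\min\{1,jw^{-1/2}\}$ and $u_j(0)>0$. Then $u_j(0)\to1$, and so $u_j\to1$ in $L^2$. Since $|u_j|\le1$,
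$$
\|u_j(T)x-x\|^2\le\int_\T|u_j-1|^2w\,d\m\to0.
$$
The spectral density of $u_j(\mathcal U)x$ is at most $j^2$. Hence the numbers $(T^ku_j(T)x,v)=(\mathcal U^ku_j(\mathcal U)x,v)$ are Fourier coefficients of a function whose $L^2$ norm is at most $j\|v\|$. $\bl$

\medskip

{\bf Proof of Theorem \ref{torb}.} By Lemma \ref{smooth} and homogeneity, we may assume that $\|J\|\le1$ and that the vectors $x_k\df T_0^kx$ satisfy $\sum_k|(x_k,v)|^2\le\|v\|^2$, $v\in\h_0$. Let $T_1J-JT_0=\sum_is_i(\cdot,b_i)a_i$ be a Schmidt expansion. Put
$$
D\df D_{T_1},\qquad y_k\df Jx_k,\qquad
w_k\df T_1y_k-y_{k+1}=\sum_is_i(x_k,b_i)a_i.
$$
If $G:\h_0\to\h_1$ is a contraction and $p,q\ge0$, then by the Cauchy--Schwarz inequality,
\begin{equation}
\label{eps}
\sum_{k\ge m}|(w_{k+p},Gx_{k+q})|\le
\e_m\df\sum_is_i\Big(\sum_{k\ge m}|(x_k,b_i)|^2\Big)^{1/2}.
\end{equation}
By dominated convergence, $\e_m\to0$.

Fix $n\ge0$ and put $u_k\df T_1^ny_k$. Since $T_1u_k-u_{k+1}=T_1^nw_k$, we have
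$$
\|Du_k\|^2=\|u_k\|^2-\|u_{k+1}\|^2-\re\big(T_1^nw_k,\,T_1u_k+u_{k+1}\big).
$$
Summing over $k$ and using \eqref{eps}, we obtain a bound that does not depend on $n$:
\begin{equation}
\label{absorb}
\sum_{k\ge0}\|DT_1^ny_k\|^2\le M^2\df\|x\|^2+2\e_0.
\end{equation}
In particular, $\delta_m\df\big(\sum_{k\ge m}\|Dy_k\|^2\big)^{1/2}\to0$.

Now put $\gamma_n(k)\df(T_1^ny_k,y_{k+n})$. Substituting $y_{k+1}=T_1y_k-w_k$ and then $y_{k+n+1}=T_1y_{k+n}-w_{k+n}$, we find that
$$
\gamma_n(k)-\gamma_n(k+1)=(DT_1^ny_k,Dy_{k+n})+(T_1^{n+1}y_k,w_{k+n})+(T_1^nw_k,y_{k+n+1}).
$$
By \eqref{eps} and \eqref{absorb},
$$
\sum_{k\ge m}|\gamma_n(k)-\gamma_n(k+1)|\le\eta_m\df M\delta_m+2\e_m.
$$
Thus $\gamma_n(k)$ has a limit as $k\to\infty$. The vectors $x_k$ tend to $\0$ weakly, and so $\|w_k\|\to0$. Hence $\|T_1^ny_k-y_{k+n}\|\to0$ for each fixed $n$. It follows that the limit of $\gamma_n(k)$ equals $\gamma\df\lim\|y_k\|^2$ for every $n$. Therefore $|\gamma_n(m)-\gamma|\le\eta_m$ for all $m$ and $n$, and
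$$
\|T_1^ny_m-y_{m+n}\|^2\le\gamma_0(m)+\gamma_0(m+n)-2\re\gamma_n(m)\le4\eta_m.
$$
Since $\eta_m\to0$, the result follows. $\bl$

\section{\bf The existence and completeness of wave operators}
\label{swave}

\begin{thm}
\label{twave}
Let $T_0$ and $T_1$ be contractions with $T_1-T_0\in\bS_1$, and let $(X_0,U_0)$ and $(X_1,U_1)$ be their unitary asymptotes. There is a unitary operator $\Omega$ from $\K_{0,\ac}$ onto $\K_{1,\ac}$ such that $\Omega U_0=U_1\Omega$ and
\begin{equation}
\label{wave}
\Omega X_0x=\lim_{m\to\infty}U_1^{-m}X_1T_0^mx,\qquad x\in\h_\ac(T_0).
\end{equation}
\end{thm}

\Pf Theorem \ref{torb} with $J=I$ gives \eqref{orb}. Put $z_m\df U_1^{-m}X_1T_0^mx$. Then
$$
z_m-z_{m+n}=U_1^{-m-n}X_1\big(T_1^nT_0^mx-T_0^{m+n}x\big),
$$
and so the $z_m$ converge. Moreover, $\|z_m\|=\lim_n\|T_1^nT_0^mx\|$, which tends to $\|X_0x\|$ by \eqref{orb}. Thus \eqref{wave} defines an isometry on $X_0\h_\ac(T_0)$, and $\Omega U_0X_0x=U_1\Omega X_0x$. The formula $\Omega U_0^{-n}X_0x\df U_1^{-n}\Omega X_0x$ extends it to an isometry on $\K_{0,\ac}$ that intertwines $U_0$ and $U_1$. Its range reduces $U_1$ and is contained in $\K_{1,\ac}$.

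It remains to show that the range contains $X_1y$ for each $y$ in $\h_\ac(T_1)$. Write $T_1^my=x_m+x_m'$, where $x_m\in\h_\ac(T_0)$ and $x_m'\in\h_{\rm s}(T_0)$. If we interchange $T_0$ and $T_1$ in the above argument, we see that $U_0^{-m}X_0T_1^my$ converges to a vector in $\K_{0,\ac}$. The singular component of $U_0^{-m}X_0T_1^my$ has norm $\|x_m'\|$, and so $\|x_m'\|\to0$. Next,
$$
\big\|U_1^{-m-n}X_1T_0^nx_m-X_1y\big\|\le\|x_m'\|+\big\|T_0^nT_1^my-T_1^{m+n}y\big\|.
$$
Let $n\to\infty$ and then $m\to\infty$. By Theorem \ref{torb}, $\Omega U_0^{-m}X_0x_m\to X_1y$. $\bl$

\medskip

{\bf Remark.} Since $T_1^{*n}T_1^n\to X_1^*X_1$ strongly, it follows from \eqref{orb} and \eqref{wave} that $T_1^{*n}T_0^nx\to X_1^*\Omega X_0x$ in norm for every $x$ in $\h_\ac(T_0)$.

\medskip

The following analog of Kuroda's theorem \cite{Ku} shows that every nonzero asymptote can be destroyed as soon as we leave the trace class.

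\begin{thm}
\label{tkur}
Let $\mathfrak J$ be a symmetrically normed ideal other than $\bS_1$. For every contraction $T_0$ and every $\delta>0$, there is a contraction $T_1$ such that $\|T_1-T_0\|_{\mathfrak J}<\delta$ and $T_1^n\to\0$ strongly.
\end{thm}

\Pf The contractions in $T_0+\mathfrak J$ form a complete metric space. Let $\{x_k\}$ be dense in $\h$. The sets $\{T:\inf_n\|T^nx_k\|<1/k\}$ are open, and $T^n\to\0$ strongly for every $T$ in their intersection. By Baire's theorem, it suffices to show that they are dense.

Given $T$ and $0<c<n$, let $P$ be the orthogonal projection onto the span of $x_k,Tx_k,\dots,T^{n-1}x_k$, and put $R\df T(I-\frac cnP)$. Then $R^nx_k=(1-\frac cn)^nT^nx_k$, and so $\|R^nx_k\|\le e^{-c}\|x_k\|$. Since $\mathfrak J\ne\bS_1$, the $\mathfrak J$-norm of a projection of rank at most $n$ is $o(n)$, see \cite{GK}, Ch. III. Hence $\|R-T\|_{\mathfrak J}\to0$ as $n\to\infty$ for every fixed $c$. $\bl$

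\section{\bf Perturbations of polynomially bounded operators}
\label{spb}

An operator $T$ is {\it polynomially bounded} if $\|q(T)\|\le\const\max_\T|q|$ for all polynomials $q$. By Pisier's theorem \cite{Pi}, it need not be similar to a contraction.

\begin{thm}
\label{tpb}
Let $T_0$ be polynomially bounded, let $T_1$ be power bounded, and let $T_1-T_0\in\bS_1$. Then the unitary asymptotes of $T_0$ and $T_1$ have unitarily equivalent absolutely continuous parts.
\end{thm}

Let $L^0$ be the algebra of measurable functions on $\T$ modulo equality a.e. We say that a linear map $\chi:\h\to L^0$ is {\it admissible} if there is a measurable function $w>0$ such that $x\mapsto w\chi(x)$ is a bounded operator from $\h$ to $L^2$. The admissible maps form a module over $L^0$. We use the following case of Maurey's factorization theorem \cite{Ma}:

\medskip

{\it Every bounded linear operator from a Hilbert space to $L^p$, $0<p<2$, is admissible.}

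\medskip

Denote by $\cI(T)$ the submodule of admissible maps $\chi$ such that $\chi(Tx)=\z\chi(x)$, $x\in\h$, where $\z$ is the independent variable.

\begin{lem}
\label{mod}
Let $T$ be power bounded. Then the $L^0$-module $\cI(T)$ determines the spectral multiplicity function of the absolutely continuous part of the unitary asymptote of $T$.
\end{lem}

\Pf Let $\K_\ac=\int^\oplus\K(\z)\,d\m(\z)$ be the spectral representation, and let $\widehat x$ be the component of $Xx$ in $\K_\ac$. A measurable field $\beta$ of bounded linear functionals on the $\K(\z)$ gives an element $x\mapsto\beta\widehat x$ of $\cI(T)$. This element determines $\beta$ because the sets $U^{-n}X\h$ span $\K$.

Conversely, let $\chi\in\cI(T)$. By the universal property, $w\chi=SX$, where $S$ intertwines $U$ with multiplication by $\z$ on $L^2$. Such an operator $S$ vanishes on $\K\ominus\K_\ac$ and acts fibrewise on $\K_\ac$. Thus $\cI(T)$ is isomorphic to the module of all fields $\beta$.

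It follows that $\dim\K(\z)\ge k$ a.e. on a set $\Delta$ if and only if there are $\chi_1,\dots,\chi_k$ in $\cI(T)$ such that every relation $\sum\f_j\chi_j=0$ with $\f_j\in L^0$ forces $\f_1=\dots=\f_k=0$ a.e. on $\Delta$. $\bl$

\begin{lem}
\label{bv}
Let $T$ be polynomially bounded and let $A,B\in\bS_2$. Then the function $G(\lambda)=B(\lambda I-T)^{-1}A$, $|\lambda|>1$, has nontangential limits in $\bS_2$ a.e. on $\T$, and
\begin{equation}
\label{half}
\int_\T\|G(\z)\|_{\bS_2}^{1/2}\,d\m(\z)\le\const\big(\|A\|_{\bS_2}\|B\|_{\bS_2}\big)^{1/2},
\end{equation}
where the constant depends only on $T$. Moreover, $I-G(\z)$ is invertible a.e.
\end{lem}

\Pf By the Hahn--Banach theorem, $((\lambda I-T)^{-1}x,y)$ is the Cauchy integral of a measure on $\T$ of norm at most $\const\|x\|\,\|y\|$. The Kolmogorov--Smirnov theorem gives
$$
\int_\T\big|\big((r\z I-T)^{-1}x,y\big)\big|^{1/2}\,d\m(\z)\le\const(\|x\|\,\|y\|)^{1/2},\qquad r>1.
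$$
Suppose first that $A$ and $B$ have finite rank. Let $g$ and $g'$ be independent standard Gaussian vectors in the ranges of $A^*$ and $B$. By the Khintchine--Kahane inequality,
$\|G(r\z)\|_{\bS_2}^{1/2}\le\const{\mathbb E}\,|(G(r\z)g,g')|^{1/2}$.
If we substitute $x=Ag$ and $y=B^*g'$ above and take expectations, we obtain \eqref{half} with $G(r\z)$ in place of $G(\z)$. By approximation, this holds for all $A$ and $B$ in $\bS_2$.

Thus $G$ belongs to the Hardy class $H^{1/2}$ in the exterior of the disk with values in the Hilbert space $\bS_2$. Such a function has nontangential limits a.e. (see \cite{RR}, Ch. 4), and \eqref{half} follows from Fatou's lemma.

The regularized determinant $\det_2(I-G(\lambda))$ is analytic, equals $1$ at infinity, and has nontangential limits $\det_2(I-G(\z))$ a.e. By the Luzin--Privalov uniqueness theorem, these limits are nonzero a.e. $\bl$

\medskip

{\bf Proof of Theorem \ref{tpb}.} Write $T_1-T_0=AB$ with $A,B\in\bS_2$. Let $G$ and $F_x$ be the boundary values of $B(\lambda I-T_0)^{-1}A$ and $B(\lambda I-T_0)^{-1}x$. Lemma \ref{bv}, with a rank one operator in place of $A$, shows that $x\mapsto F_x$ is a bounded operator from $\h$ to $L^{1/2}(\T,\h)$. Clearly,
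\begin{equation}
\label{Fx}
F_{Ax}=Gx,\qquad F_{T_0x}=\z F_x-Bx.
\end{equation}

Let $\chi$ be admissible and let $\{e_i\}$ be an orthonormal basis. Since $A\in\bS_2$, we have $\sum_i|\chi(Ae_i)|^2<\infty$ a.e. Hence there is a unique measurable field $\alpha_\chi$ of bounded linear functionals on $\h$ such that $\chi(Ax)=\alpha_\chi x$ for every $x$. Put
$$
(\Phi\chi)(x)\df\chi(x)-\alpha_\chi F_x,\qquad
(\Psi\chi)(x)\df\chi(x)+\alpha_\chi(I-G)^{-1}F_x.
$$
After multiplication by a suitable positive function, $\Phi\chi$ and $\Psi\chi$ become bounded operators into $L^{1/2}$. By Maurey's theorem, they are admissible.

The maps $\Phi$ and $\Psi$ are $L^0$-linear. By \eqref{Fx}, $\alpha_{\Phi\chi}=\alpha_\chi(I-G)$ and $\alpha_{\Psi\chi}=\alpha_\chi(I-G)^{-1}$, and so $\Phi$ and $\Psi$ are inverse to each other. Again by \eqref{Fx},
$$
(\Phi\chi)(T_0x)-\z(\Phi\chi)(x)=\chi(T_0x)+\alpha_\chi Bx-\z\chi(x)=\chi(T_1x)-\z\chi(x).
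$$
Therefore $\Phi$ is an isomorphism of $\cI(T_1)$ onto $\cI(T_0)$. It remains to apply Lemma \ref{mod}. $\bl$

\section{\bf The role of conjugate functions}
\label{sconj}

We turn to real spectral shift functions. For contractions $T_0$ and $T_1$ with trace class difference and $0\le t\le1$, we put
$$
K\df T_1-T_0,\quad T_t\df T_0+tK,\quad V_t\df D_{T_t}^2,\quad
W\df V_1-V_0,\quad V\df\tfrac12(V_0+V_1).
$$
If $h$ is a polynomial with $h(0)=0$, let $f_h$ be a polynomial such that $zf_h'=h$. Denote by $\cP$ the set of such $h$ with $|\im h|\le1$ on $\T$, and put
$$
\rho(T_1,T_0)\df\sup_{h\in\cP}\big|\re\trace\big(f_h(T_1)-f_h(T_0)\big)\big|.
$$
Clearly, $\rho$ is symmetric and satisfies the triangle inequality.

\begin{lem}
\label{crit}
The pair $\{T_1,T_0\}$ has a real spectral shift function if and only if $\rho(T_1,T_0)<\infty$.
\end{lem}

\Pf For $f=f_h$, the right-hand side of \eqref{tf} is $2\pi\ri\int h\bxi\,d\m$. If $\bxi$ is real, the real part of this number is $-2\pi\int(\im h)\bxi\,d\m$, and so $\rho(T_1,T_0)\le2\pi\|\bxi\|_{L^1}$.

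Conversely, if $\rho(T_1,T_0)<\infty$, the Hahn--Banach theorem gives a real measure $\nu$ such that $\trace(f_h(T_1)-f_h(T_0))$ and $2\pi\ri\int h\,d\nu$ have the same real part whenever $h(0)=0$. Replacing $h$ with $\ri h$, we see that these numbers are equal. Let $\bxi$ be a spectral shift function, which exists by \cite{MNP2}. Then $\int\z^n(d\nu-\bxi\,d\m)=0$ for $n\ge1$. By the theorem of F. and M. Riesz, $\nu$ is absolutely continuous. Its density is a real spectral shift function. $\bl$

\begin{lem}
\label{lin}
For every $h$ in $\cP$,
$$
\Big|\re\trace\big(f_h(T_1)-f_h(T_0)\big)
-\int_0^1\trace\big(\re(T_t^*K)\re h(T_t)\big)\,dt\Big|\le3\|K\|_{\bS_1}.
$$
\end{lem}

\Pf Let $f=f_h$. We have $\trace(f(T_1)-f(T_0))=\int_0^1\trace(Kf'(T_t))\,dt$. For a contraction $T$,
$$
f'(T)=h(T)T^*+f'(T)D_{T^*}^2.
$$
Since $\sum_{n\ge0}\|D_{T^*}T^{*n}x\|^2\le\|x\|^2$, we have
$\|f'(T)D_{T^*}\|\le\|f'\|_{H^2}=\sqrt2\,\|\im h\|_{L^2}\le\sqrt2$. Next,
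$$
\re\trace\big(T^*Kh(T)\big)=\trace\big(\re(T^*K)\re h(T)\big)-\trace\big(\im(T^*K)\im h(T)\big),
$$
and by \eqref{dil}, the last term has modulus at most $\|K\|_{\bS_1}$. $\bl$

\medskip

The functions $\re h$, $h\in\cP$, are conjugates of bounded functions and are not uniformly bounded. The next lemma shows that a logarithm of the defect operator controls $\re h(T)$.

\begin{lem}
\label{logest}
Let $T$ be a contraction such that $D_T^2\ge\tau A$, where $\0\le A\le I$ and $0<\tau\le1$. Then
$$
\big\|(\re h(T))\,\ell(A)\big\|\le\const\log(e/\tau),\qquad h\in\cP,
$$
with an absolute constant.
\end{lem}

\Pf Since $D_{rT}^2\ge D_T^2$ for $0<r<1$, we may assume that $\|T\|<1$. Then $\E_T$ has density
$$
P(\z)=(\Gamma^*)^{-1}D_T^2\,\Gamma^{-1},\qquad\Gamma\df I-\overline\z T.
$$
Note that $\Gamma+\Gamma^*=\Gamma^*\Gamma+D_T^2$. Hence for $x=\Gamma y$,
$$
(P(\z)x,x)=\|D_Ty\|^2\le2\re(x,y)\le2\|D_T^{-1}x\|\,\|D_Ty\|,
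$$
and so $P(\z)\le4D_T^{-2}$.

Put $\f\df\re h$. We have $\re e^{\pm h}\ge e^{\pm\f}\cos1$ and $\int e^{\pm h}\,d\m=1$, which gives Zygmund's estimate $\int e^{|\f|}\,d\m\le4$. Therefore the operator $E_s\df\E_T(\{|\f|>s\})$ satisfies both $E_s\le I$ and $E_s\le16e^{-s}D_T^{-2}$. Let us add $\e I$ to both sides of these inequalities, pass to the inverses, average the results, invert again, and let $\e\to0$. We obtain
$$
E_s\le2\big(I+\tfrac1{16}e^sD_T^2\big)^{-1}\le2\big(I+\tfrac1{16}e^s\tau A\big)^{-1}.
$$
By \eqref{dil}, for a unit vector $x$,
$$
\big\|(\re h(T))\ell(A)x\big\|^2\le\int_0^\infty2s\big(E_s\ell(A)x,\ell(A)x\big)\,ds
\le\sup_{0<v\le1}\ell(v)^2\int_0^\infty\frac{4s\,ds}{1+e^s\tau v/16}.
$$
The last integral is at most $\const\log^2\frac e{\tau v}$, and $\ell(v)\log\frac e{\tau v}\le\log\frac e\tau$. $\bl$

\section{\bf The existence of real spectral shift functions}
\label{ssuf}

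\begin{thm}
\label{tsuf}
Suppose that $W=\re(\ell(A)Z)$, where $Z\in\bS_1$, $\0\le A\le I$ and $A\le V_0+V_1$. Then
$$
\rho(T_1,T_0)\le\const\big(\|K\|_{\bS_1}+\|Z\|_{\bS_1}\big)
$$
with an absolute constant. In particular, $\{T_1,T_0\}$ has a real spectral shift function.
\end{thm}

\Pf A direct computation shows that
$$
V_t=(1-t)V_0+tV_1+t(1-t)K^*K,\qquad-2\re(T_t^*K)=W+(1-2t)K^*K.
$$
Put $A'\df\frac14K^*K$. Then $\0\le A'\le I$, $V_t\ge t(1-t)A$ and $V_t\ge t(1-t)A'$. Since $v/\ell(v)\le2v^{1/2}$ on $(0,1]$, we have $K^*K=\ell(A')Z'$ with $\|Z'\|_{\bS_1}\le4\|K\|_{\bS_1}$. By Lemma \ref{logest}, for $h\in\cP$,
$$
\big|\trace\big(\re(T_t^*K)\re h(T_t)\big)\big|
\le\const\big(\|Z\|_{\bS_1}+\|Z'\|_{\bS_1}\big)\log\frac e{t(1-t)}.
$$
It remains to integrate in $t$ and apply Lemmata \ref{lin} and \ref{crit}. $\bl$

\section{\bf Pairs without real spectral shift functions}
\label{snec}

\begin{thm}
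\label{tnec}
Let $T_0$ and $T_1$ be contractions on $\h$ with $T_1-T_0\in\bS_1$ that do not satisfy \eqref{cond}. Then there are contractions $R_0$ and $R_1$ on a larger space such that $R_1-R_0\in\bS_1$, $D_{R_j}=D_{T_j}\oplus\0$ for $j=0,1$, and $\{R_1,R_0\}$ has no real spectral shift function.
\end{thm}

We begin with a case in which $\re h(T)$ can be computed up to a bounded error.

\begin{lem}
\label{sym}
Let $Q$ be an orthogonal projection, $U=2Q-I$, $\0\le C\le I$, $0<r<1$, and $h(z)=-\log(1-rz)$. Let $a$ be the compression of $I-rC$ to the range of $Q$. Then
$$
\big\|\re h(UC)+(\log a)\oplus\0\big\|\le3.
$$
\end{lem}

\Pf Put $\Gamma\df I-rUC=I-U+U(I-rC)$. With respect to $Q$ and $I-Q$,
$$
I-rC=\begin{pmatrix}a&b\\b^*&d\end{pmatrix},\qquad
\Gamma+sI=\begin{pmatrix}a+sI&b\\-b^*&g_s\end{pmatrix},
$$
where $g_s\df(2+s)I-d\ge I$ for $s\ge0$. We have
$$
h(UC)=\int_0^\infty\big((\Gamma+sI)^{-1}-(1+s)^{-1}I\big)\,ds,
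$$
and the norm of the integrand is at most $s^{-1}(1+s)^{-1}$. Hence $h(UC)$ differs from $\int_0^1(\Gamma+sI)^{-1}ds$ by at most $2\log2$ in norm.

Since $\Gamma^*=U\Gamma U$, the real part of $(\Gamma+sI)^{-1}$ is its block diagonal part, i.e.,
$$
\re(\Gamma+sI)^{-1}=\big(a+sI+bg_s^{-1}b^*\big)^{-1}\oplus\big(g_s+b^*(a+sI)^{-1}b\big)^{-1}.
$$
The second block lies between $\0$ and $I$. The inequality $(I-rC)^2\le I-rC$ gives $bb^*\le a$, and so the first block lies between $(2a+sI)^{-1}$ and $(a+sI)^{-1}$. Therefore its integral over $[0,1]$ differs from $-\log a$ by at most $\log2$ in norm. $\bl$

\medskip

{\bf Proof of Theorem \ref{tnec}.} We assume that all pairs with trace class difference and with defect operators $D_{T_j}\oplus\0$ have real spectral shift functions, and deduce \eqref{cond}.

(i). Put $c(v)\df(1-v)\sqrt{1+v}$. For $0\le v\le1$, we have
$$
c(v)^2+v^2(1-v)=1-v,\qquad v/2\le1-c(v)\le v.
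$$
Let
$$
N_j\df I-c(V_j),\quad W'\df N_1-N_0,\quad N_t\df N_0+tW',\quad C_t\df(I-N_t)\oplus I,
$$
where $j=0,1$, $0\le t\le1$, and $C_t$ acts on $\h\oplus\h$. Since $c$ is analytic near $[0,1]$, we have $W'\in\bS_1$. Also,
\begin{equation}
\label{Nt}
t(1-t)V\le N_t\le2V.
\end{equation}
Given a unitary operator $U$ on $\h\oplus\h$, we define $R_j$ on $\h\oplus\h\oplus\ell^2(\Z_+,\h)$ by
$$
R_j(x,y;u_0,u_1,\dots)\df\big(UC_j(x,y);\,T_jV_jx,u_0,u_1,\dots\big).
$$
Then $R_1-R_0\in\bS_1$ and $I-R_j^*R_j=V_j\oplus\0\oplus\0$. The operator $R_j$ is block triangular, and its diagonal blocks are $UC_j$ and the shift. Hence $\rho(UC_1,UC_0)=\rho(R_1,R_0)$. By our assumption and Lemma \ref{crit}, this number is finite for every $U$.

(ii). Let us show that $\sup_U\rho(UC_1,UC_0)<\infty$. The unitary group is completely metrizable in the strong operator topology. For each polynomial $f$, the function
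$$
U\mapsto\trace\big(f(UC_1)-f(UC_0)\big)=\int_0^1\trace\big((C_1-C_0)f'(UC_t)U\big)\,dt
$$
is continuous in this topology, and so $\rho(UC_1,UC_0)$ is lower semicontinuous. By Baire's theorem, it is bounded on a nonempty open set. Thus there are a unitary operator $U_*$, a finite-dimensional subspace $F$ and a number $M$ such that $\rho(UC_1,UC_0)\le M$ whenever $U|F=U_*|F$.

For an arbitrary $U$, there is a unitary operator $G$ that is the identity on $(UF+U_*F)^\perp$ and satisfies $GU|F=U_*|F$. The contractions $GUC_j$ and $UC_j$ have the same defect operator, and their difference has trace norm at most $4\dim F$. By Theorem \ref{tsuf} with $Z=\0$ and the triangle inequality,
$$
\rho(UC_1,UC_0)\le M+\const\dim F.
$$

(iii). We apply Lemma \ref{lin} to the pair $\{UC_1,UC_0\}$. The role of $T_t^*K$ is played by $(N_tW'-W')\oplus\0$. Since $D_{UC_t}^2\ge N_t\oplus\0$ and $v\le\ell(v)$, Lemma \ref{logest} shows that $\|(\re h(UC_t))(N_t\oplus\0)\|\le\const$. Together with (ii), this gives a number $M_1$ such that
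\begin{equation}
\label{M1}
\Big|\int_0^1\trace\big((W'\oplus\0)\re h(UC_t)\big)\,dt\Big|\le M_1
\end{equation}
for all unitary $U$ and all $h$ in $\cP$. The same is true for $h(z)=-\frac12\log(1-rz)$, $0<r<1$, because this function is a uniform limit of elements of $\cP$.

Let $B$ be a contraction on $\h$, let $0<\e\le\frac12$, and let $r=1-\e$. Consider the isometry $Jx\df\big(B^*x,(I-BB^*)^{1/2}x\big)$ from $\h$ to $\h\oplus\h$, and put $U\df2JJ^*-I$. Then
$$
J^*(W'\oplus\0)J=BW'B^*,\qquad a_t\df J^*(I-rC_t)J=\e I+rBN_tB^*.
$$
By \eqref{M1} and Lemma \ref{sym},
$$
\Big|\int_0^1\trace\big(BW'B^*\log a_t\big)\,dt\Big|\le2M_1+3\|W'\|_{\bS_1}.
$$
It follows from \eqref{Nt} and the operator monotonicity of the logarithm that
$$
\big\|\log a_t-\log(BVB^*+\e I)\big\|\le\log\frac2{t(1-t)}.
$$
Hence $\trace\big(BW'B^*\log(BVB^*+\e I)\big)$ is bounded uniformly in $B$ and $\e$. By Theorem \ref{tapp} of the Appendix, $W'=\re(\ell(V)Z')$ for some $Z'$ in $\bS_1$.

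(iv). It remains to pass from $W'$ to $W$. We have $1-c(v)=v/2+v^2k(v)$, where $k$ is analytic near $[0,1]$. Therefore
$$
W'-\tfrac12W=V_1^2k(V_1)-V_0^2k(V_0)=\re(V_1Z_1+V_0Z_0),
$$
where $Z_1\df V_1k(V_1)-V_0k(V_0)$ and $Z_0\df k(V_0)W$ belong to $\bS_1$. Since $V_j^2\le2V\le4\ell(V)^2$, there are bounded operators $G_j$ such that $V_j=\ell(V)G_j$. Thus \eqref{cond} holds with $Z=2(Z'-G_1Z_1-G_0Z_0)$. $\bl$

\section{\bf The main results}
\label{smain}

We can now put together the results obtained above.

\begin{thm}
\label{main1}
Let $T_0$ and $T_1$ be contractions such that $T_1-T_0\in\bS_1$. Then

{\em(i)} relation \eqref{orb} holds for every $x$ in $\h_\ac(T_0)$, and the wave operator \eqref{wave} is a unitary equivalence of the absolutely continuous parts of the unitary asymptotes;

{\em(ii)} if $T_0^n\to\0$ strongly, then $T_1$ is the orthogonal sum of a singular unitary operator and a contraction whose powers tend strongly to $\0$;

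{\em(iii)} if $T_0$ and $T_1$ are completely nonunitary, then a.e. on $\T$ the ranks of $I-\Theta_{T_j}\Theta_{T_j}^*$ and of $I-\Theta_{T_j}^*\Theta_{T_j}$ do not depend on $j$.

The absolutely continuous parts of the unitary asymptotes remain unitarily equivalent if $T_0$ is only polynomially bounded and $T_1$ is only power bounded.
\end{thm}

\Pf Statement (i) is contained in Theorems \ref{torb} and \ref{twave}. If $T_0^n\to\0$, then by (i), $X_1$ vanishes on $\h_\ac(T_1)$, which gives (ii). To obtain (iii), we apply (i) to $\{T_1,T_0\}$ and $\{T_1^*,T_0^*\}$ and use the multiplicity formula of \S\,\ref{sprel}. The last statement is Theorem \ref{tpb}. $\bl$

\begin{thm}
\label{main2}
Let $T_0$ and $T_1$ be contractions on $\h$ such that $T_1-T_0\in\bS_1$. The following are equivalent:

{\em(i)} condition \eqref{cond} holds;

{\em(ii)} every pair of contractions on a space $\h\oplus\h'$ with trace class difference and with defect operators $D_{T_0}\oplus\0$ and $D_{T_1}\oplus\0$ has a real spectral shift function.

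In particular, \eqref{cond} implies that \eqref{tf} holds with a real function $\bxi$ in $L^1(\T)$.
\end{thm}

\Pf Condition \eqref{cond} is preserved if we add a zero summand to both defect operators. Hence (i) implies (ii) by Theorem \ref{tsuf} with $A=V\oplus\0$. The converse is Theorem \ref{tnec}. $\bl$

\begin{cor}
\label{list}
Let $T_0$ and $T_1$ be contractions with $T_1-T_0\in\bS_1$. Each of the following conditions implies \eqref{cond}:

{\em(a)} $D_{T_1}^2-D_{T_0}^2\in\bS_1^0$, which is the case if $T_1-T_0\in\bS_1^0$;

{\em(b)} $T_1-T_0=Z\,\ell(D_{T_0}^2)$ with $Z\in\bS_1$, which is the case if $T_1-T_0\in\bS_1\cdot D_{T_0}^\alpha$ for some $\alpha>0$;

{\em(c)} $D_{T_1}-D_{T_0}\in\bS_1$;

{\em(d)} $\trace\big(|W|\log(e/V)\big)<\infty$.

If $D_{T_1}^2\ge D_{T_0}^2$ or $D_{T_1}^2\le D_{T_0}^2$, then \eqref{cond} is equivalent to {\em(d)}.
\end{cor}

The trace in (d) is understood as $\sup_\e\trace(|W|\Lambda_\e)$, where
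\begin{equation}
\label{Lam}
V_{(\e)}\df\frac{V+\e I}{1+\e},\qquad\Lambda_\e\df\ell(V_{(\e)})^{-1}=I-\log V_{(\e)},\qquad0<\e\le\tfrac12.
\end{equation}
Note that $\Lambda_\e^{-1}\to\ell(V)$ in norm as $\e\to0$.

\medskip

\Pf The hypothesis of Theorem \ref{tsuf} depends only on the defect operators and is preserved by adding zero summands. By Theorem \ref{main2}, it implies \eqref{cond}. In case (a) it holds with $A=W^2/2$. In case (b) it holds with $A=V_0$ because $W=-\re(K^*(T_0+T_1))$. In case (c) we take $A=\frac14(D_{T_0}+D_{T_1})^2$ and use the identity $W=\re\big((D_{T_0}+D_{T_1})(D_{T_1}-D_{T_0})\big)$.

If $Y=Y^*$, then $Y^2\le\|Y\Lambda_\e^{-1}\|^2\Lambda_\e^2$, and so $|Y|\le\|Y\Lambda_\e^{-1}\|\Lambda_\e$. Hence
$$
|\trace(WY)|\le\trace(|W|\,|Y|)\le\|Y\Lambda_\e^{-1}\|\trace(|W|\Lambda_\e).
$$
Letting $\e\to0$ and applying Lemma \ref{dual} of the Appendix, we see that (d) implies \eqref{cond}. Conversely, \eqref{cond} gives $|\trace(W\Lambda_\e)|\le\|Z\|_{\bS_1}\|\Lambda_\e\ell(V)\|\le\|Z\|_{\bS_1}$, and this is (d) if $W=\pm|W|$. $\bl$

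\medskip

The hypotheses of \cite{AN} imply (a), and strict contractions are covered by (b).

\begin{thm}
\label{main3}
Let $L_0$ and $L_1$ be maximal dissipative operators such that the operator $R\df(L_1+\ri I)^{-1}-(L_0+\ri I)^{-1}$ belongs to $\bS_1$.

{\em(i)} If $e^{\ri tL_0}\to\0$ strongly as $t\to+\infty$, then $L_1$ is the orthogonal sum of a self-adjoint operator with singular spectral measure and an operator $L$ such that $e^{\ri tL}\to\0$ strongly.

{\em(ii)} If the contractions $T_j=(L_j-\ri I)(L_j+\ri I)^{-1}$ satisfy \eqref{cond}, in particular, if $R\in\bS_1^0$, then there is a real function $\boldsymbol\omega$ in $L^1(\R,(1+t^2)^{-1})$ such that
$$
\trace\big((L_1-\lambda I)^{-1}-(L_0-\lambda I)^{-1}\big)
=-\int_\R\frac{\boldsymbol\omega(t)}{(t-\lambda)^2}\,dt,\qquad\im\lambda<0.
$$
\end{thm}

\Pf We have $T_1-T_0=-2\ri R$. The contraction $T_j$ is the cogenerator of the semigroup $e^{\ri tL_j}$, and so $\lim_t\|e^{\ri tL_j}x\|=\lim_n\|T_j^nx\|$, see \cite{SNF}, \S\,III.9. Thus (i) follows from Theorem \ref{main1}. To prove (ii), we apply \eqref{tf} with a real $\bxi$ to the rational function $f$ for which $f(T_j)=(L_j-\lambda I)^{-1}$, and put $\boldsymbol\omega(t)\df\bxi\big(\frac{t-\ri}{t+\ri}\big)$. $\bl$

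\medskip

{\bf Remark.} {\bf1.} The defect operators do not decide whether an individual pair has a real spectral shift function, and so the word ``every'' in Theorem \ref{main2} cannot be dropped. Indeed, let $T_0$ be the bilateral shift and let $T_1$ be the weighted bilateral shift with weights $1-\e_n$, where $0<\e_n<1$, $\sum\e_n<\infty$ and $\sum\e_n|\log\e_n|=\infty$. Then \eqref{cond} fails, although \eqref{tf} holds with $\bxi=0$.

{\bf2.} We do not know whether Theorem \ref{tpb} remains true if both operators are only power bounded.

\appendix

\section{\bf Logarithms of compressions}

In this appendix $V$ is an arbitrary operator with $\0\le V\le I$, and $W$ is an arbitrary self-adjoint operator of class $\bS_1$.

\begin{lem}
\label{dual}
Suppose that $|\trace(WY)|\le\const\|Y\ell(V)\|$ for all compact self-adjoint $Y$. Then $W=\re(\ell(V)Z)$ for some $Z$ in $\bS_1$.
\end{lem}

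\Pf The real-linear functional $Y\ell(V)\mapsto\trace(WY)$ extends to a bounded real-linear functional on the space of compact operators. Hence there is $Z$ in $\bS_1$ such that
$\trace(WY)=\re\trace(ZY\ell(V))=\trace\big(\re(\ell(V)Z)\,Y\big)$
for all compact self-adjoint $Y$. $\bl$

\begin{thm}
\label{tapp}
Suppose that $\trace\big(BWB^*\log(BVB^*+\e I)\big)$ is bounded uniformly over all contractions $B$ and all $\e$ in $(0,\frac12]$. Then $W=\re(\ell(V)Z)$ for some $Z$ in $\bS_1$.
\end{thm}

\Pf Fix $\e$, let $\Lambda=\Lambda_\e$ be defined by \eqref{Lam}, and put
$$
\Lambda[B]\df I-\log\frac{BVB^*+\e I}{1+\e}.
$$
By the hypothesis, there is a number $M$, independent of $\e$, such that
\begin{equation}
\label{hyp}
\big|\trace\big(BWB^*\Lambda[B]\big)\big|\le M,\qquad\|B\|\le1.
\end{equation}
Let $Y=Y^*$ and $\|Y\Lambda^{-1}\|\le1$. Since $\Lambda_\e^{-1}\to\ell(V)$ in norm, Lemma \ref{dual} shows that it suffices to bound $|\trace(WY)|$ in terms of $M$ and $\|W\|_{\bS_1}$ only.

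Let $P_k$, $k\ge0$, be the spectral projection of $\Lambda$ for the interval $[2^k,2^{k+1})$. Only finitely many of them are nonzero, and
\begin{equation}
\label{rows}
\|P_kY\|=\|YP_k\|\le2^{k+1}.
\end{equation}
We have $Y=Y'+E\Lambda+\Lambda E^*$, where
$$
Y'\df\sum_{|k-l|\le1}P_kYP_l,\qquad E\df\sum_{k\ge l+2}P_kY\Lambda^{-1}P_l.
$$

(i). Put $\Pi_k\df P_k+P_{k+1}$, and let $Q_k$ be the spectral projection of $\Pi_kW\Pi_k$ for $(0,\infty)$. Let $B$ be the sum of the $Q_k$ over all $k$ of a given parity. For such $k$, the projections $\Pi_k$ are mutually orthogonal and commute with $V$. Hence $\Lambda[B]$ commutes with the $Q_k$. Moreover, $\Lambda[B]\ge2^kI$ on the range of $Q_k$, because $V_{(\e)}\le e^{1-2^k}I$ on the range of $\Pi_k$. Since $Q_kWQ_k\ge\0$, inequality \eqref{hyp} gives $\sum2^k\trace(Q_kWQ_k)\le M$.

The same argument applies to the other parity and to the negative spectral projections. Thus $\sum_{k\ge0}2^k\|\Pi_kW\Pi_k\|_{\bS_1}\le4M$, and by \eqref{rows},
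$$
|\trace(WY')|\le3\sum_{k\ge0}2^{k+1}\|\Pi_kW\Pi_k\|_{\bS_1}\le24M.
$$

(ii). The operator $E$ is obtained from $Y\Lambda^{-1}$ by removing the block diagonals $\sum_kP_kY\Lambda^{-1}P_{k+j}$, $j\ge-1$. Each of them has norm at most $1$, and by \eqref{rows}, at most $2^{1-j}$. Hence $\|E\|\le5$.

Put $F\df V_{(\e)}^{1/2}EV_{(\e)}^{-1/2}$. Since $V_{(\e)}=\exp(I-\Lambda)$, for $k\ge l+2$ we have
$$
\|P_kFP_l\|\le\exp(2^l-2^{k-1})\le\exp(-2^{k-2}),
$$
and the other blocks of $F$ vanish. Therefore $\|F\|\le\sum_{k\ge2}(k-1)\exp(-2^{k-2})<1$.

We now define contractions $B_\pm$ by $B_\pm^*\df\frac12\big(I\pm\frac1{10}E\big)$. Then
$$
\tfrac1{16}I\le B_\pm B_\pm^*\le I,\qquad
V_{(\e)}^{1/2}B_\pm^*=\tfrac12\big(I\pm\tfrac1{10}F\big)V_{(\e)}^{1/2}.
$$
It follows that
$$
\tfrac15V_{(\e)}\le B_\pm V_{(\e)}B_\pm^*\le\frac{B_\pm VB_\pm^*+\e I}{1+\e}
\le16B_\pm V_{(\e)}B_\pm^*\le5V_{(\e)}.
$$
By the operator monotonicity of the logarithm, $\|\Lambda[B_\pm]-\Lambda\|\le\log5<2$. Hence by \eqref{hyp},
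$$
|\trace(WB_\pm^*\Lambda B_\pm)|\le M+2\|W\|_{\bS_1}.
$$
Finally, $B_+^*\Lambda B_+-B_-^*\Lambda B_-=\frac1{20}(E\Lambda+\Lambda E^*)$. Together with (i), this gives
$$
|\trace(WY)|\le64M+80\|W\|_{\bS_1}.\quad\bl
$$

\end{document}
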